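\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eee}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the complex BBM phase diagram]{A short proof of the phase diagram of\\ the complex branching Brownian motion\\ energy model}
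\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Hartung and Klimovsky
that identifies the limiting log-partition function of the complex branching
Brownian motion energy model. The proof compares the partition function with the
Euclidean norm of its summands. It treats Phases II, III and all phase
boundaries in one step, for every correlation between the real and imaginary
parts of the energy. Binary branching is relaxed to finite offspring variance,
and the conjectured convergence in $L^1$ is obtained as well. We then deduce the
central limit theorem in Phase III from the phase diagram.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

At complex temperatures, Derrida's \textit{random energy model} (REM) has three
phases \cite{Derrida91,KaKli14}. The size of its partition function is set by the
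expectation in the first, by the extreme energies in the second, and by the
standard deviation in the third. Hartung and Klimovsky~\cite[Theorem~1.1]{HK18}
showed that the same \textit{phase diagram} arises when the energies are the
particle positions of a \textit{branching Brownian motion} (BBM). Two approaches
to results of this kind are known.

\begin{enumerate}
\item \textbf{Limit laws.} In \cite{HK18}, the diagram is read off from a
separate limit theorem in each phase. The glassy phase rests on
\cite{MRV15,HK15}, and through them on the extremal process of BBM and the
localisation of extremal paths. The third phase rests on a central limit theorem
(CLT), proved by computing truncated moments of all orders. For related CLTs,
see \cite{IKM,Lacoin,FHK}.

\item \textbf{Fractional moments.} For directed polymers on a regular tree,
Derrida, Evans and Speer~\cite{DES93} combine bounds on non-integer moments with
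self-averaging. They assume that the modulus and the argument of each weight are
independent. Medina-Espinosa and Moreno Flores~\cite{MM23} simplify this scheme
and remove the assumption from much of the diagram. Their main theorem retains
it in a part of the glassy phase ($1/\sqrt2<|\sigma|\le\sqrt2$ in the notation
below) and leaves out the phase boundaries.
\end{enumerate}

Our proof is built on the Euclidean norm $V(t)$ of the summands of the partition
function at time $t$. Given the past, the partition function at time $t+1$ is a
linear combination of i.i.d.\ variables, and its vector of coefficients has norm
$V(t)$. Such a sum lies within $O(V(t))$ of its mean, by a variance computation.
It is also unlikely to be much smaller than $V(t)$, \textit{whatever the
coefficients are}. Because of this uniformity, we never have to know the
arguments of the summands, nor whether few or many of them contribute. The
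second and third phases and all boundaries thus become a single case. Finally,
$V(t)^2$ is a partition function at real temperature, and the first phase
together with convexity tells us how fast it grows.

\subsection{Branching Brownian motion}

We work under the standing assumptions of \cite{HK18}. A Galton--Watson tree
grows from one particle. Each particle lives for an exponential time of mean one
and is then replaced by $k$ children with probability $p_k$, where
\[
p_0=0,\qquad \sum_k kp_k=2,\qquad \sum_k k^2p_k<\infty .
\]
\textit{Binary branching} is the case $p_2=1$. The number $n(t)\ge1$ of particles
alive at time $t$ satisfies $\E[n(t)]=\eee^t$ and $\E[n(t)^2]<\infty$, see
\cite[Chapter~III]{AN}. Running independent standard Brownian motions along the
edges of the tree, starting from $0$ at the root, gives a BBM
$(x_k(t))_{k\le n(t)}$.

\subsection{The complex energy model}

Fix $\rho\in[-1,1]$. Let $(z_k(t))_{k\le n(t)}$ be a second BBM on the same tree,
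independent of the first given the tree, and put
$y_k(t):=\rho x_k(t)+\sqrt{1-\rho^2}\,z_k(t)$. For $\beta=\sigma+i\tau\in\CC$, the
\textit{partition function} and the \textit{log-partition function} are
\begin{equation}
\XX_{\beta,\rho}(t):=\sum_{k=1}^{n(t)}\eee^{\sigma x_k(t)+i\tau y_k(t)},
\qquad
f_t(\beta):=\frac1t\log|\XX_{\beta,\rho}(t)| .
\end{equation}

\subsection{Notation}

We write $\XX_\beta(t)$ or $\XX(t)$ for $\XX_{\beta,\rho}(t)$, and set
\[
a_k(t):=\eee^{\sigma x_k(t)+i\tau y_k(t)},\qquad
V(t):=\Big(\sum_{k=1}^{n(t)}|a_k(t)|^2\Big)^{1/2}=\XX_{2\sigma}(t)^{1/2}.
\]
The $\sigma$-algebra $\FF_t$ records the tree and both motions up to time $t$. For
a complex random variable, $\Var\xi:=\E|\xi-\E\xi|^2$. Constants $C$ may depend on
$\beta$, $\rho$ and $(p_k)$, and may change from one occurrence to the next. Weak
convergence is written $\Longrightarrow$.

We use two textbook theorems, see \cite{Durrett}. \textit{L\'evy's zero--one law}
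says that $\PP(A\mid\FF_j)\to\mathbf 1_A$ a.s.\ for $A\in\sigma(\bigcup_j\FF_j)$.
\textit{Lindeberg's theorem} concerns a triangular array $(U_{j,k})$ of centred
real variables, independent within each row. If $\sum_k\E U_{j,k}^2\to s^2$ and
$\sum_k\E[U_{j,k}^2;|U_{j,k}|>\delta]\to0$ for all $\delta>0$, then
$\sum_kU_{j,k}\Longrightarrow\mathcal N(0,s^2)$.

\subsection{Main results}

The three phases, drawn in Figure~\ref{fig:phases}, are
\begin{gather*}
B_2:=\{2\sigma^2>1,\ |\sigma|+|\tau|>\sqrt2\},\qquad
B_3:=\{2\sigma^2<1,\ \sigma^2+\tau^2>1\},\\
B_1:=\CC\setminus\overline{B_2\cup B_3}.
\end{gather*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[->,gray] (-2.3,0)--(2.3,0) node[right,black]{$\sigma$};
\draw[->,gray] (0,-1.7)--(0,1.8) node[above,black]{$\tau$};
\draw[thick] (1.414,0)--(0.707,0.707) arc (45:135:1)--(-1.414,0)
  --(-0.707,-0.707) arc (225:315:1)--cycle;
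\draw[thick] (0.707,0.707)--(0.707,1.7) (-0.707,0.707)--(-0.707,1.7)
  (0.707,-0.707)--(0.707,-1.7) (-0.707,-0.707)--(-0.707,-1.7);
\node at (0.35,0.3){$B_1$};
\node at (1.65,0.9){$B_2$}; \node at (-1.65,0.9){$B_2$};
\node at (0.33,1.35){$B_3$}; \node at (0.33,-1.35){$B_3$};
\end{tikzpicture}
\caption{\small The phase diagram. The proof separates the open set $B_1$ from its complement.}
\label{fig:phases}
\end{figure}

\begin{theorem}[Phase diagram]
\label{thm:main}
For all $\beta\in\CC$ and $\rho\in[-1,1]$,
\begin{equation}\label{eq:main}
\lim_{t\uparrow\infty}f_t(\beta)=f(\beta):=
\begin{cases}
1+\frac12(\sigma^2-\tau^2), & \beta\in\overline{B_1},\\
\sqrt2|\sigma|, & \beta\in\overline{B_2},\\
\frac12+\sigma^2, & \beta\in\overline{B_3},
\end{cases}
\end{equation}
in probability and in $L^p$ for every $1\le p<\infty$.
\end{theorem}
The proof is completed in Section~\ref{sec:main}.

\begin{remark}
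Convergence in probability under binary branching is \cite[Theorem~1.1]{HK18}.
Convergence in $L^1$ was conjectured in \cite{HK15} and again in the remark after
that theorem. We know of no earlier proof of it.
\end{remark}

\subsection{A martingale and two exponents}

The symmetry $(x,y)\mapsto(-x,-y)$ exchanges $\beta$ and $-\beta$, so we assume
$\sigma\ge0$ in all computations. Put
\begin{equation}
m=m(\beta):=1+\frac{\sigma^2-\tau^2}{2},\qquad
g=g(\sigma):=\begin{cases}\frac12+\sigma^2,&\sigma\le1/\sqrt2,\\
\sqrt2\sigma,&\sigma\ge1/\sqrt2.\end{cases}
\end{equation}
In these two ranges of $\sigma$, the quantity $2(m-g)$ equals $1-\sigma^2-\tau^2$
and $(\sqrt2-\sigma)^2-\tau^2$, respectively. Hence
\begin{equation}\label{eq:B1}
\beta\in B_1\quad\text{if and only if}\quad \sigma<\sqrt2\ \text{ and }\ m>g,
\end{equation}
and $m=g$ on $\partial B_1$. Thus $f=m$ on $B_1$, and $f=g$ everywhere else.

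The tree is independent of the motions, so $\E\XX(t)=\eee^{\lambda t}$ with
$\lambda:=m+i\rho\sigma\tau$. By the Cauchy--Schwarz inequality,
$\E|\XX(t)|^2\le\eee^{2\sigma^2t}\E[n(t)^2]<\infty$. The branching property gives
\begin{equation}\label{eq:branch}
\XX(t+s)=\sum_{k=1}^{n(t)}a_k(t)\,\XX^{(k)}(s),
\end{equation}
where the $\XX^{(k)}$ are i.i.d.\ copies of $\XX$, independent of $\FF_t$. In
particular,
\[
\MM(t)=\MM_\beta(t):=\eee^{-\lambda t}\XX(t)
\]
is a martingale with mean one.

\begin{proposition}[Martingale limit in $B_1$]
\label{prop:B1}
For $\beta\in B_1$, the martingale $\MM_\beta(t)$ converges in $L^1$ to a limit
$\MM_\beta$, and $\MM_\beta\neq0$ a.s.
\end{proposition}
This is proved in Section~\ref{sec:B1}.

In \cite{HK18}, the phase diagram is derived from the CLT in $B_3$. Here the
order is reversed, and the following result plays no part in the proof of
Theorem~\ref{thm:main}.

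\begin{theorem}[CLT with random variance in $B_3$]
\label{thm:clt}
For $\beta\in B_3$ and $\rho\in[-1,1]$, there is a constant $C_2>0$ such that, as
$t\uparrow\infty$,
\[
\big(\eee^{-t(1/2+\sigma^2)}\XX_{\beta,\rho}(t),\ \MM_{2\sigma}\big)
\Longrightarrow\big(\sqrt{C_2\MM_{2\sigma}}\;G,\ \MM_{2\sigma}\big).
\]
Here $G$ is an isotropic complex Gaussian variable with $\E|G|^2=1$, independent
of $\MM_{2\sigma}$.
\end{theorem}
This is proved in Section~\ref{sec:clt}. The other fluctuation theorems of
\cite{HK18} are neither used nor reproved.

\begin{remark}
The individual tools have precedents. Lemma~\ref{lem:incr} is a first-moment
form of estimates in \cite{Biggins92,DES93,MM23}, and the partition function with
squared moduli is already central in \cite{DES93,MM23}. Lemma~\ref{lem:small} is a
soft version of classical bounds on concentration functions \cite{Esseen68}; the
split into peaked and spread coefficient vectors is familiar from random matrix
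theory \cite{RV08}. The formula at real temperature goes back to \cite{DS88}, and
the convexity argument for it is the usual one for the REM. Our use of L\'evy's
law imitates the classical proof that a population either dies out or explodes.
For absolute continuity of complex martingale limits, see \cite{DM18}. The
simplification comes from applying Lemma~\ref{lem:small} to the last unit of time.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:B1} deals with $B_1$ and Section~\ref{sec:rest} with its
complement. Together they give convergence in probability.
Section~\ref{sec:main} adds the tail bound needed for convergence in $L^p$, and
Section~\ref{sec:clt} derives the CLT.

\section{Proofs for phase $B_1$}
\label{sec:B1}

Let $q:=\min\{2,\sqrt2/\sigma\}$, with $q=2$ if $\sigma=0$. This exponent is
chosen so that
\begin{equation}\label{eq:q}
\E\sum_{k=1}^{n(t)}|a_k(t)|^q=\eee^{(1+q^2\sigma^2/2)t}=\eee^{qgt}.
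\end{equation}

\begin{lemma}[Martingale increments]
\label{lem:incr}
If $\sigma<\sqrt2$, then $\E|\MM(t+1)-\MM(t)|\le C\eee^{(g-m)t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $v:=\Var\XX(1)$. By \eqref{eq:branch},
\begin{equation}\label{eq:var}
\E\big[\,|\XX(t+1)-\eee^{\lambda}\XX(t)|^2\bigm|\FF_t\big]=v\,V(t)^2 .
\end{equation}
Since $1<q\le2$, we have $V(t)^q\le\sum_k|a_k(t)|^q$, so Jensen's inequality and
\eqref{eq:q} give $\E V(t)\le\eee^{gt}$. By \eqref{eq:var} and the conditional
Cauchy--Schwarz inequality,
\[
\E|\MM(t+1)-\MM(t)|\le\eee^{-m(t+1)}\sqrt v\;\E V(t)\le C\eee^{(g-m)t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B1}]
By \eqref{eq:B1}, the bounds of Lemma~\ref{lem:incr} are summable over integer
times $j$. So $\MM(j)$ converges a.s.\ and in $L^1$ to some $\MM$ with $\E\MM=1$.
Then $\MM(t)=\E[\MM\mid\FF_t]\to\MM$ in $L^1$ along real times as well.

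If $\MM$ is a.s.\ constant, it equals $1$ and we are done. Otherwise,
$\theta:=\sup_{z\in\CC}\PP\{\MM=z\}<1$. Dividing \eqref{eq:branch} by its mean and
letting $s\to\infty$ along the integers, we get
\[
\MM=\sum_{k=1}^{n(j)}\eee^{-\lambda j}a_k(j)\,\MM^{(k)},
\]
with i.i.d.\ copies $\MM^{(k)}$ of $\MM$ that are independent of $\FF_j$. Given
$\FF_j$ and $(\MM^{(k)})_{k\ge2}$, the sum vanishes for exactly one value of
$\MM^{(1)}$. Hence $\PP\{\MM=0\mid\FF_j\}\le\theta$ for every $j$. By L\'evy's
zero--one law, $\mathbf 1_{\{\MM=0\}}\le\theta<1$ a.s., that is, $\MM\ne0$ a.s.
\end{proof}

Since $f_t(\beta)=m+t^{-1}\log|\MM(t)|$, it follows that
\begin{equation}\label{eq:limB1}
f_t(\beta)\to m\quad\text{in probability, for }\beta\in B_1 .
\end{equation}

\section{Proofs for phases $B_2$, $B_3$ and the boundaries}
\label{sec:rest}

We show that $V(t)$ grows at least at rate $g$, and that cancellations cannot
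make $|\XX(t+1)|$ much smaller than $V(t)$. The matching upper bound comes from
Section~\ref{sec:B1}.

\subsection{Growth of the Euclidean norm}

\begin{lemma}
\label{lem:V}
For all $\sigma\ge0$ and $\delta>0$, we have $\PP\{V(t)<\eee^{(g-\delta)t}\}\to0$
as $t\uparrow\infty$.
\end{lemma}

\begin{proof}
Note that $t^{-1}\log V(t)=\frac12f_t(2\sigma)$. Every real $u\in[0,\sqrt2)$ lies
in $B_1$, so $f_t(u)\to1+u^2/2$ in probability by \eqref{eq:limB1}. This settles
the case $2\sigma<\sqrt2$. If $2\sigma\ge\sqrt2$, take $0<u<w<\sqrt2$. As $f_t$ is
convex on the real line,
\[
f_t(2\sigma)\ge f_t(w)+(2\sigma-w)\frac{f_t(w)-f_t(u)}{w-u}
\ \overset{\PP}{\longrightarrow}\ 1+\frac{w^2}2+(2\sigma-w)\frac{u+w}2 .
\]
As $u,w\uparrow\sqrt2$, the last expression tends to $2\sqrt2\sigma=2g$.
\end{proof}

\subsection{A uniform bound on cancellations}

\begin{lemma}
\label{lem:small}
Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ complex random variables with finite
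variance and no atoms. Then, as $\varepsilon\downarrow0$,
\[
h(\varepsilon):=\sup\Big\{\PP\Big\{\Big|\sum_{k=1}^nc_k\xi_k\Big|\le\varepsilon\Big\}
\colon n\ge1,\ c\in\CC^n,\ \sum_{k=1}^n|c_k|^2=1\Big\}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon_j\to0$ and sums $S_j=\sum_kc_{j,k}\xi_k$ with
$\sum_k|c_{j,k}|^2=1$ such that $\inf_j\PP\{|S_j|\le\varepsilon_j\}>0$. Passing to
a subsequence, we may assume that $\alpha_j:=\max_k|c_{j,k}|$ has a limit $\alpha$.

Suppose that $\alpha>0$. Conditioning on all the variables except one with a
largest coefficient gives
\[
\PP\{|S_j|\le\varepsilon_j\}\le\sup_{z\in\CC}\PP\{|\xi-z|\le\varepsilon_j/\alpha_j\}.
\]
By tightness and compactness, a law without atoms gives uniformly small mass to
small discs. So the right-hand side tends to zero, a contradiction.

Suppose that $\alpha=0$. We have $\Var\re S_j+\Var\im S_j=\Var\xi>0$. Replacing
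$S_j$ by $iS_j$ if necessary, we may assume that
$s_j^2:=\Var\re S_j\ge\frac12\Var\xi$. With $\eta:=\xi-\E\xi$, the Lindeberg sum of
$T_j:=\re(S_j-\E S_j)/s_j$ is at most
\[
s_j^{-2}\,\E\big[|\eta|^2;\ \alpha_j|\eta|>\delta s_j\big]\longrightarrow0 .
\]
Hence $T_j\Longrightarrow\mathcal N(0,1)$, and the distribution functions converge
uniformly because the limiting one is continuous. The event
$\{|S_j|\le\varepsilon_j\}$ confines $T_j$ to a deterministic interval of length
$2\varepsilon_j/s_j\to0$. So its probability tends to zero, again a contradiction.
\end{proof}

We check that the lemma applies to $\xi=\XX(1)$ when $\beta\ne0$. For $t\ge1$,
give the label $1$ to the particle at time $t$ that is reached by always following
the first child. Let $\ell$ be the minimum of its age and $1$, so that $\ell>0$
a.s. Let $\GG$ be generated by the tree and all Brownian increments up to time
$t$, except the increments of this particle during $[t-\ell,t]$. The latter enter
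only one summand of $\XX(t)$. Therefore
\begin{equation}\label{eq:edge}
\XX(t)=A+B\,\eee^{\sqrt\ell\,(\sigma N+i\tau N')},\qquad
|B|=\eee^{\sigma x_1(t-\ell)}>0,
\end{equation}
where $A$, $B$, $\ell$ are $\GG$-measurable, and $(N,N')$ is a pair of standard
normal variables with correlation $\rho$, independent of $\GG$. Given $\GG$, the
modulus of the exponential has no atoms if $\sigma\ne0$, and its argument has none
if $\tau\neq0$. So $\XX(t)$ has no atoms.

\subsection{The log-partition function outside $B_1$}

\begin{proposition}
\label{prop:rest}
If $\beta\notin B_1$, then $f_t(\beta)\to g$ in probability.
\end{proposition}

\begin{proof}
Let $\delta>0$.

\textbf{Lower bound.} Since $0\in B_1$, we have $\beta\ne0$. Take $s=1$ in
\eqref{eq:branch} and apply Lemma~\ref{lem:small} conditionally on $\FF_t$, with
$\xi=\XX(1)$ and $c_k=a_k(t)/V(t)$. Together with Lemma~\ref{lem:V}, this gives
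\[
\PP\big\{|\XX(t+1)|\le\eee^{(g-2\delta)t}\big\}
\le\PP\big\{V(t)<\eee^{(g-\delta)t}\big\}+h(\eee^{-\delta t})\longrightarrow0 .
\]

\textbf{Upper bound.} If $\sigma\ge\sqrt2$, then $q\le1$, so
$|\XX(t)|^q\le\sum_k|a_k(t)|^q$, and \eqref{eq:q} gives
$\E|\XX(t)|^q\le\eee^{qgt}$. If $\sigma<\sqrt2$, then $m\le g$ by \eqref{eq:B1}.
As $|\MM(t)|$ is a submartingale, Lemma~\ref{lem:incr} gives
\begin{equation}\label{eq:upper}
\E|\XX(t)|\le\eee^{mt}\,\E|\MM(\lceil t\rceil)|
\le\eee^{mt}\Big(1+C\sum_{0\le j<t}\eee^{(g-m)j}\Big)\le C(1+t)\,\eee^{gt}.
\end{equation}
In both cases, $\PP\{|\XX(t)|>\eee^{(g+\delta)t}\}\to0$ by Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of convergence in probability]
We have $f=m$ on $B_1$ and $f=g$ elsewhere, so the claim is \eqref{eq:limB1}
together with Proposition~\ref{prop:rest}.
\end{proof}

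At this point \cite[Theorem~1.1]{HK18} is proved in full. The stronger mode of
convergence needs only a quantitative use of \eqref{eq:edge}.

\begin{proof}[Proof of convergence in $L^p$]
We claim that
\begin{equation}\label{eq:tail}
\PP\{|\XX(t)|\le\varepsilon\}\le C\varepsilon\,\eee^{\sigma^2t/2},
\qquad t\ge1,\ \varepsilon>0 .
\end{equation}
For $\beta=0$, this holds because $\XX(t)=n(t)\ge1$. For $\beta\neq0$, use
\eqref{eq:edge} and condition on $\GG$. If $\sigma>0$, the event in \eqref{eq:tail}
confines $\eee^{\sigma\sqrt\ell N}$ to an interval of length $2\varepsilon/|B|$.
This log-normal variable has density at most
$\eee^{\sigma^2/2}(2\pi\sigma^2\ell)^{-1/2}$. If $\sigma=0$, then $|B|=1$, and the
event confines $\eee^{i\tau\sqrt\ell N'}$ to an arc of length at most
$2\pi\varepsilon$. This wrapped normal variable has density at most
$(2\pi)^{-1}+(2\pi\tau^2\ell)^{-1/2}$. In both cases,
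\[
\PP\{|\XX(t)|\le\varepsilon\mid\GG\}\le C\varepsilon\,\ell^{-1/2}\,\eee^{-\sigma x_1(t-\ell)} .
\]
Given the tree, the last factor has mean at most $\eee^{\sigma^2t/2}$. The
branching times along the line of first children form a Poisson process of rate
one. Hence $\PP\{\ell<u\}\le u$ for $u\le1$, and so $\E\ell^{-1/2}\le2$. This
proves \eqref{eq:tail}.

Put $u_0:=1+\sigma^2/2$. Since $\E|\XX(t)|\le\eee^{u_0t}$, Markov's inequality and
\eqref{eq:tail} yield
\[
\PP\{|f_t(\beta)|>u_0+u\}\le C\eee^{-ut}\le C\eee^{-u},\qquad t\ge1,\ u\ge0 .
\]
So $(|f_t(\beta)|^p)_{t\ge1}$ is uniformly integrable for each finite $p$, and
convergence in probability implies convergence in $L^p$.
\end{proof}

\section{Proof of the CLT in phase $B_3$}
\label{sec:clt}

We apply Lindeberg's theorem conditionally on the past, as is done in \cite{FHK}
and, for $B_1$, in \cite{HK18}. Isotropy of the limit comes from
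Theorem~\ref{thm:main} at the point $2\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
In $B_3$ we have $g=\frac12+\sigma^2>m$ and $2\sigma\in B_1$. Put
$W:=\MM_{2\sigma}$ and $b_k:=\eee^{-gt}a_k(t)$. As $t\uparrow\infty$, in
probability,
\begin{equation}\label{eq:three}
\sum_k|b_k|^2=\MM_{2\sigma}(t)\to W,\qquad
\sum_kb_k^2=\eee^{-2gt}\XX_{2\beta}(t)\to0,\qquad
\max_k|b_k|\to0 .
\end{equation}
The first limit is Proposition~\ref{prop:B1}. For the second, $|2\beta|>2$ implies
$2\beta\notin B_1$. Hence $f(2\beta)=g(2\sigma)<m(2\sigma)=2g(\sigma)$ by
\eqref{eq:B1}, and Theorem~\ref{thm:main} applies. For the third, choose $s>2$ with
$s\sigma^2<1$ and note that $\E\sum_k|b_k|^s=\eee^{(s-2)(s\sigma^2-1)t/2}\to0$.

Fix $r\in\N$, and let $\eta_k:=\eee^{-gr}(\XX^{(k)}(r)-\eee^{\lambda r})$. By
\eqref{eq:branch},
\begin{equation}\label{eq:split}
\eee^{-g(t+r)}\XX(t+r)=S_t+\eee^{(\lambda-g)r}\eee^{-gt}\XX(t),
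\qquad S_t:=\sum_{k=1}^{n(t)}b_k\eta_k .
\end{equation}
Since $g>m$, summing the geometric series in \eqref{eq:upper} gives
$\E|\XX(t)|\le C\eee^{gt}$. So the term added to $S_t$ in \eqref{eq:split} has
$L^1$ norm at most $C\eee^{(m-g)r}$, uniformly in $t$. By orthogonality of
martingale increments, \eqref{eq:var} and $\E V(j)^2=\eee^{2gj}$,
\[
v_r:=\E|\eta_1|^2=v\,\eee^{-2gr}\sum_{j=0}^{r-1}\eee^{2m(r-1-j)+2gj}
\ \underset{r\uparrow\infty}{\longrightarrow}\ \frac{v}{\eee^{2g}-\eee^{2m}}=:C_2>0 .
\]
For $w\in\CC$, the conditional variance of $\re(\bar wS_t)$ given $\FF_t$ equals
\[
\frac12|w|^2v_r\sum_k|b_k|^2+\frac12\re\Big(\bar w^2\,\E[\eta_1^2]\sum_kb_k^2\Big).
\]
Along any sequence of times on which \eqref{eq:three} holds a.s., this tends to
$|w|^2v_rW/2$, and Lindeberg's condition holds as in the proof of
Lemma~\ref{lem:small}. Every sequence $t\to\infty$ has such a subsequence, so
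\[
\E\big[\eee^{i\re(\bar wS_t)}\bigm|\FF_t\big]\to\eee^{-|w|^2v_rW/4}
\quad\text{in probability.}
\]
Multiply by $\eee^{iu\MM_{2\sigma}(t)}$ with $u$ real, and take expectations. Since
$\MM_{2\sigma}(t)\to W$, we obtain $(S_t,W)\Longrightarrow(\sqrt{v_rW}\,G,W)$. The
theorem follows from \eqref{eq:split} on letting first $t$ and then $r$ tend to
infinity.
\end{proof}

\end{document}
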